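\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\aff}{{\rm aff}}

\begin{document}

\title{Extremal Betti bounds of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for the largest top Betti number of the general fibre of a polynomial of degree $d$ whose singular locus, affine or at infinity, has given dimension $k$ and codimension $c$. For curves of singularities at infinity we solve the problem in every degree and number of variables. In general, once two of $c,k,d$ are fixed, we solve it for all but finitely many values of the third. Linear singular loci are extremal when $c$ or $d$ is large. They are not extremal when $c\ge2$ and $k$ is large.
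\end{abstract}

\maketitle

\section{Introduction and results}

Let $f:\bC^n\to\bC$ be a polynomial of degree $d\ge3$ with leading form $f_d$, and let $b_{n-1}(f)$ be the $(n-1)$th Betti number of its general fibre. Siersma and Tib\u ar \cite{ST} related the \emph{top Betti defect}
\[ \Delta_{n-1}(f):=(d-1)^n-b_{n-1}(f)\ge0 \]
to the critical locus $\Sing f\subset\bC^n$ and to the set $\Sigma_f^\infty:=\{\nabla f_d=0\}\subset\bP^{n-1}$. By their main theorem, both sets are finite if $\Delta_{n-1}(f)\le d-1$. If $\Delta_{n-1}(f)<2d-2$, then $\Sigma^\infty_f$ is finite and $\Sing f$ is finite or is a line of Morse transversal type. They also obtained the sharp bound $\Delta_{n-1}(f)\ge2(n-1)(d-2)+1$ in the special case where $\Sing f$ is finite and $\Sigma^\infty_f$ is a line of Morse transversal type. More recently, Maxim and Messina \cite{MM} reproved the bound $b_{n-1}(f)\le (d-1)^n$ by sheaf theory and bounded the lowest nontrivial Betti number in the presence of arbitrary singularities.

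We look for the exact threshold at which singularities of each dimension appear. Throughout, $c,k\ge1$, $n=c+k+1$ and $\nu:=\min\{c,k\}$. Taking minima over polynomials of degree $d$ in $n$ variables, we set
\begin{align*}
\Delta^\infty&:=\min\{\Delta_{n-1}(f)\mid\dim\Sigma^\infty_f\ge k\},\\
\Delta^\aff&:=\min\{\Delta_{n-1}(f)\mid\dim\Sing f\ge k+1\}.
\end{align*}
Both conditions say that the codimension is at most $c$. The candidates for the minima come from the ideals
\[ I_a:=(x_1,\dots,x_a)+(x_{a+1},\dots,x_{c-a})^2,\qquad 0\le a\le c/2. \]
The elements of $I_0$ are the polynomials which vanish and are singular along a given linear space of codimension $c$. Put
\[ \phi:=\frac{t(1+(d-1)t)}{1-(d-3)t},\qquad \psi:=\frac{(d-1)t^2}{1-(d-2)t},\qquad P_a:=\frac{\psi^a\phi^{c-2a}}{1-(d-1)t}. \]
Writing $[t^i]$ for the coefficient of $t^i$, define
\[ \cA_a:=[t^{n-1}]\frac{P_a}{1-(d-2)t},\qquad \cB_a:=d\,[t^{n-1}]\frac{P_a}{1+t}+\varepsilon_a, \]
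where $\varepsilon_a=(-1)^n$ if $n>2(c-a)$ and $\varepsilon_a=0$ otherwise. We shall see that $\cA_a$ is the least defect of a polynomial with $f_d\in I_a$, and $\cB_a$ is the least defect of a polynomial $f\in I_a$.

\begin{theorem}\label{t:main}
Let $d\ge3$.
\begin{enumerate}
\item If $k=1$, then $\Delta^\infty=\cA_0=2(n-1)(d-2)+1$.
\item If $c=1$ or $(d-2)c\ge50^{\nu+1}k$, then $\Delta^\infty=\cA_0$ and $\Delta^\aff=\cB_0$.
\item Let $c\ge2$ and $a=\lfloor c/2\rfloor$. There is $n_0(c,d)$ such that, for $n\ge n_0(c,d)$,
\[ \Delta^\infty=\cA_a<\cA_0,\qquad \Delta^\aff=\cB_a<\cB_0. \]
\item In all cases $2^{-\nu}\cA_0\le\Delta^\infty\le\cA_0$ and $2^{-\nu-1}\cB_0\le\Delta^\aff\le\cB_0$.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)}, if $f$ attains $\Delta^\infty$, then $\Sigma_f^\infty$ has dimension $k$ and a single $k$-dimensional component, which is linear and of Morse transversal type. In case {\rm(b)}, if $f$ attains $\Delta^\aff$, then $\Sing f$ has dimension $k+1$ and its components of that dimension are affine subspaces.
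\end{theorem}

By (a), the inequality $\Delta_{n-1}(f)\le2(n-1)(d-2)$ forces $\Sigma_f^\infty$ to be finite, and hence $\dim\Sing f\le1$. This replaces the range $\Delta_{n-1}(f)<2d-2$ of \cite{ST} by the optimal one, which grows with $n$. The first values in the linear case are:
\[
\begin{array}{|l|l|}
\hline
\text{singular locus}&\text{least defect}\\ \hline
\Sigma^\infty_f\supset\bP^1&2(n-1)(d-2)+1\\
\Sigma^\infty_f\supset\bP^2&(2(n-2)^2+1)(d-2)^2+3(d-2)+1\\
\Sing f\supset\bC^2,\ n\ge4&d(d-2)(2n-3)\\ \hline
\end{array}
\]

Part (c) disproves the natural guess that linear singular loci are always extremal. By (b) and (c), when two of $c,k,d$ are fixed, the formulas $\Delta^\infty=\min_a\cA_a$ and $\Delta^\aff=\min_a\cB_a$ hold for all but finitely many values of the third. We do not know whether they hold without exception, and our $n_0(c,d)$ is not explicit.

Specialising a singular locus to a linear one can only increase the defect, so semi-continuity gives no lower bound here. We use instead an estimate for the \emph{polar degree} $\mu_N(F)$, that is, the degree of the gradient map $\bP^N\dashrightarrow\check\bP^N$ of a form $F$. Let
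\[ \lambda_{c,k}:=\sum_{b\ge c}[y^b]\,(d-2+y)^c(d-3+2y)^k. \]

\begin{theorem}\label{t:polar}
Let $F\ne0$ be a form of degree $d\ge3$ on $\bP^N$, where $N=c+k$. Suppose that $F$ is singular along an irreducible variety $Z$ of dimension $k$ and degree $D$, and put $\delta:=(d-1)^N-\mu_N(F)$.
\begin{enumerate}
\item $\delta\ge\sum_{j=0}^k\binom Nj(d-2)^j\ge2^{-\nu}\lambda_{c,k}$.
\item If $k=1$, then $\delta\ge\lambda_{c,1}-(D-1)$, and equality forces $Z$ to lie in a plane.
\item If $D\ge2$ and $(d-2)c\ge50^{\nu+1}k$, then $\delta\ge1.7\,\lambda_{c,k}$.
\end{enumerate}
\end{theorem}

For one-dimensional singularities, a formula for the polar degree in terms of local Milnor data is given in \cite{ST2}. A parallel extremal problem, on the dimension of the space of hypersurfaces with large singular locus, was studied by Slavov \cite{Sl} and Tseng \cite{Ts}. Like Slavov, we bound a Hilbert function by specialising $Z$. Part (c) of Theorem \ref{t:main} rests on the small subalgebras of Ananyan and Hochster \cite{AH}.

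\begin{example}
Let $c=2$ and $\theta=1/(d-2)$. Expanding $P_1$ gives
\[ (d-1)^n-\cA_1=(d-1)(d-2)^{n-2}(n+d-3). \]
The series $(1-\phi^2)/(1-(d-1)t)$ has nonnegative coefficients by Proposition \ref{p:model}. Evaluating it at $\theta$ gives
\[ (d-1)^n-\cA_0\le(d-2)^n\phi(\theta)^2=(d-2)^{n-2}(2d-3)^2. \]
Hence $\cA_1<\cA_0$ as soon as $k\ge3d-7$. So for $c=2$ the hypothesis of Theorem \ref{t:main}(b) is sharp up to a constant factor. Taking $d=3$ shows that the equality $\Delta^\infty=\cA_0$ of part (a) does not extend to any $k\ge2$. For instance, $n=5$ gives $\cA_1=22$ and $\cA_0=23$.
\end{example}

\section{Preliminaries on gradient maps}

From now on $e:=d-1$. We need the \emph{semi-continuity principle} \cite[Proposition 2.1]{ST}, see also \cite{MM}: in a one-parameter family $f_s$ of polynomials of degree $d$, one has $b_{n-1}(f_0)\le b_{n-1}(f_s)$ for small $s\ne0$. We also use three standard facts.

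\smallskip
\noindent(B) On a projective variety of dimension $r$, the number of isolated common zeros of $r$ sections of globally generated line bundles is at most the intersection number of the bundles \cite[Theorem 12.2]{Fu}.

\smallskip
\noindent(H) Let $X$ be an irreducible $r$-dimensional subvariety of a product of projective spaces with hyperplane classes $h_i$. Its Hilbert function in multidegree $(a_i)$ is at most $(\sum a_ih_i)^r/r!+O((1+\sum a_i)^{r-1})$. Indeed, this function is nondecreasing, and it equals the Hilbert polynomial when all $a_i$ are large.

\smallskip
\noindent(G) Let $R$ be a standard graded domain of dimension $N+1$. Let forms $u_0,\dots,u_N$ of the same degree, with linear span $U$, define a map $\Proj R\dashrightarrow\bP^N$ of degree $\mu$. Then there is $q$ such that $\dim R_qU^m\ge\mu\binom{m+N}{N}$ for all $m$. For $\mu>0$ this follows by clearing denominators in a basis of the function field over $\bC(u_1/u_0,\dots,u_N/u_0)$.

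\subsection*{Polar degrees}
Let $F\ne0$ be a form of degree $d$ on $\bP^N$. We write $S$ for the polynomial ring and $J\subset S_e$ for the linear span of the partial derivatives of $F$. On the graph of the gradient map in $\bP^N\times\check\bP^N$, set
\[ \mu_i(F):=h_1^{N-i}h_2^i,\qquad \delta_i(F):=e^i-\mu_i(F)\ge0. \]
For $F=0$ we put $\mu_i=0$. The $\mu_i$ are lower semi-continuous in $F$, since they count isolated solutions. By Huh \cite[Theorem 9]{Hu}, who builds on Dimca and Papadima \cite{DP}, for a general flag
\begin{equation}\label{eq:huh}
\chi(\bP^i\setminus\{F=0\})=\sum_{j\le i}(-1)^j\mu_j(F).
\end{equation}
So $\mu_i(F)$ is the polar degree of a general section by a $\bP^i$, and it depends only on the reduced hypersurface. If that section has isolated singularities, then $\delta_i(F)$ is the sum of their Milnor numbers \cite{DP}.

\begin{proposition}\label{p:grad}
For a general linear form $l$, the general fibre of $f-l$ is a bouquet of $\deg\nabla f$ spheres of dimension $n-1$. If $\tilde f$ is the homogenisation of $f$, then
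\[ b_{n-1}(f)\le\deg\nabla f\le e\,\mu_{n-1}(\tilde f),\qquad\text{so that}\qquad\Delta_{n-1}(f)\ge e\,\delta_{n-1}(\tilde f). \]
\end{proposition}

\begin{proof}
The map $\nabla f$ is proper over a neighbourhood of a general point $l$. So $f-l$ is tame with total Milnor number $\deg\nabla f$, and the first claim is Broughton's theorem \cite{Br}. Semi-continuity gives the first inequality.

For the second, choose coordinates with $l=x_n$. On the graph of the gradient map of $\tilde f$, the solutions of $\nabla f=l$ are isolated common zeros of $n-1$ sections of class $h_2$ and of the section $\partial_n\tilde f-x_0^e$ of class $eh_1$. Apply (B).
\end{proof}

\begin{proposition}\label{p:lead}
Let $F\ne0$ be a form of degree $d$ in $n$ variables, and let
\[ \beta(F):=(e-1)^n+\sum_{i=0}^{n-1}\mu_i(F)(e-1)^{n-1-i}. \]
If $f_d=F$, then $\deg\nabla f\le\beta(F)$, with equality for general such $f$. Consequently
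\begin{equation}\label{eq:lead}
\min_{f_d=F}\Delta_{n-1}(f)=\sum_{i=0}^{n-1}\delta_i(F)(e-1)^{n-1-i}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be spanned by the products of a polynomial of degree $\le q$ with at most $m$ partial derivatives of $f$. By (G), $\dim W\ge\deg\nabla f\binom{m+n}{n}$ for a suitable $q$. For $0\le j\le m$, the homogeneous part of degree $em+q-j$ of such a product lies in $J^{m-j}S_{(e-1)j+q}$. Its other parts have degree less than $(e-1)m+q$. By (H), $n!\,m^{-n}\dim W$ is asymptotically at most
\[ (e-1)^n+n\int_0^1\big((e-1)t\,h_1+(1-t)h_2\big)^{n-1}dt=\beta(F). \]

Now take $f=F+G$, where $G$ is a general form of degree $e$. The origin is a critical point with Milnor number $(e-1)^n$. Each point $[x]\in\bP^{n-1}$ with $\nabla F(x)\ne0$ and $\nabla G(x)\in\bC\nabla F(x)$ gives exactly one further critical point. On the graph, these points are zeros of the section $\nabla G$ of $\mathcal Q\otimes\mathcal O((e-1)h_1)$, where $\mathcal Q$ is the universal quotient bundle of $\check\bP^{n-1}$. Such sections generate the bundle. A general one therefore has $\sum_i\mu_i(e-1)^{n-1-i}$ zeros, the top Chern number, all lying over $\{\nabla F\ne0\}$. Thus $\deg\nabla f\ge\beta(F)$.

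Formula \eqref{eq:lead} follows from Proposition \ref{p:grad} and the identity $e^n=(e-1)^n+\sum_{i<n}e^i(e-1)^{n-1-i}$.
\end{proof}

\section{The model polynomials}

\begin{lemma}\label{l:linear}
Let $k\ge0$ and $N=c+k$. A general form $F$ of degree $d$ singular along a given $L=\bP^k\subset\bP^N$ has $\delta_N(F)=\lambda_{c,k}$. Moreover $\lambda_{c,k}$ increases with $k$, and $\sum_k\lambda_{c,k}t^{c+k}=P_0$.
\end{lemma}

\begin{proof}
Use coordinates $x_1,\dots,x_c,w_0,\dots,w_k$ with $L=\{x=0\}$. The stabiliser of $L$ has a dense orbit in $\check\bP^N$ through $[dw_0]$. So for general $F$ we may compute $\mu_N(F)$ as the number of points over $[dw_0]$.

On the blow-up of $L$, which lies in $\bP^N\times\bP^{c-1}$, the $c$ derivatives $\partial_{x_i}F$ are sections of class $(e-1)h_1+h_2$. The $k$ derivatives $\partial_{w_j}F$ with $j\ge1$ are sections of class $(e-2)h_1+2h_2$. At a point off the exceptional divisor, $\nabla F$ takes arbitrary values as $F$ varies. On the exceptional divisor $\bP^{c-1}\times\bP^k$, our sections are the derivatives of the part $F_2$ of $F$ of bidegree $(2,d-2)$. The only constraint on the value of $\nabla F_2$ is
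\[ (d-2)\,x\cdot\nabla_xF_2=2\,w\cdot\nabla_wF_2. \]
So the vanishing of the $N$ sections imposes $N$ conditions on $F$ where $w_0\ne0$, and $N-1$ conditions on the $(N-2)$-dimensional locus $w_0=0$.

For general $F$, the common zeros therefore avoid the exceptional divisor, are simple, and satisfy $\nabla F\ne0$. Since $h_1^{N-b}h_2^b$ equals $1$ for $b<c$ and $0$ otherwise, their number is $e^N-\lambda_{c,k}$.

Finally, $\lambda_{c,0}=1$ and
\[ \lambda_{c,k}-e\lambda_{c,k-1}=2[y^{c-1}](e-1+y)^c(e-2+2y)^{k-1}. \]
With $s=2t/(1-(e-2)t)$ this gives
\[ (1-et)\sum_k\lambda_{c,k}t^k=1+[y^{c-1}]\frac{s(e-1+y)^c}{1-sy}=(1+(e-1)s)^c=(\phi/t)^c.\qedhere \]
\end{proof}

\begin{lemma}\label{l:product}
Let $F'$ be a form of degree $d$ in $x_1,\dots,x_N$, possibly zero. Let $F=F'+x_0G$, where $G$ is a general form of degree $e$ in $x_0,\dots,x_N$. Then
\[ \sum_i\delta_i(F)t^i\equiv\psi\sum_i\delta_i(F')t^i\pmod{t^{N+1}}. \]
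\end{lemma}

\begin{proof}
Put $\beta_i=(e-1)^i+\sum_{j<i}\mu_j(F')(e-1)^{i-1-j}$. On the affine part $x_0=1$ of a general $\bP^i$, the form $F$ is a general polynomial $g$ with prescribed part of degree $d$. Then $\deg\nabla g=\beta_i$, by Proposition \ref{p:lead} if $F'\ne0$ and by B\'ezout's theorem if $F'=0$.

Subtracting a general affine function keeps $g$ general in its family. So Proposition \ref{p:grad} gives $\chi(\bC^i\setminus\{g=0\})=(-1)^i\beta_i$. By \eqref{eq:huh},
\[ \sum_{j\le i}(-1)^j\mu_j(F)=\sum_{j<i}(-1)^j\mu_j(F')+(-1)^i\beta_i. \]
Taking differences, $\mu_i(F)=\beta_i+\beta_{i-1}-\mu_{i-1}(F')=e\beta_{i-1}$. Equivalently, $\delta_i(F)=e\sum_{j\le i-2}\delta_j(F')(e-1)^{i-2-j}$.
\end{proof}

\begin{proposition}\label{p:model}
A general form $F\in I_a$ of degree $d$ has $\delta_i(F)=[t^i]P_a$ for $i<n$. The least defect of a polynomial with $f_d\in I_a$ is $\cA_a$, and the least defect of a polynomial $f\in I_a$ is $\cB_a$. In particular $\Delta^\infty\le\cA_a$ and $\Delta^\aff\le\cB_a$. If $n>2c$, then
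\begin{equation}\label{eq:B}
e^n-\cB_a=d\sum_{i<n}(-1)^{n-1-i}\mu_i(F).
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{l:linear} and $a$ applications of Lemma \ref{l:product}, starting from $F'=0$ if $c=2a$. The value $\cA_a$ then comes from \eqref{eq:lead} and the semi-continuity of the $\mu_i$.

For $\cB_a$ it suffices, by semi-continuity, to treat a general $f\in I_a$ of degree $d$, with general fibre $X$. Let $L$ be the zero set of $I_a$. The monomials of degree $\le d$ in $I_a$ define a map on $\bC^n\setminus L$ with finite fibres, and $X$ is the preimage of a general hyperplane. The Lefschetz theorem for such maps \cite[Part II, \S1.2]{GM} gives
\[ H_j(X)\cong H_j(\bC^n\setminus L)=H_j(S^{2(c-a)-1})\qquad(j\le n-2). \]
Hence $(-1)^{n-1}b_{n-1}(f)$ equals $\chi(X)$ if $n>2(c-a)$, and $\chi(X)-1$ otherwise.

Give $x_1,\dots,x_a$ weight $1$, give $x_{a+1},\dots,x_{c-a}$ weight $1/2$, and give the other variables weight $0$. The monomials in $I_a$ are those of weight $\ge1$. The polytope of nonnegative real exponents of degree $d$ and weight $\ge1$ has integral vertices. It follows that $f-1$ and $f_d-1$ have the same Newton polytope. The Euler characteristic of a general hypersurface in a torus depends only on this polytope \cite{Kh}. Summing over the coordinate tori and using \eqref{eq:huh}, we get
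\[ \chi(X)=\chi(\{f_d=1\})=d\sum_{i<n}(-1)^i\mu_i(f_d). \]
Since $d\sum_{i<n}(-e)^i=1-(-e)^n$, this gives the value $\cB_a$ and formula \eqref{eq:B}.

Lastly, $f$ is singular along $L\cap\{\partial_1f=\dots=\partial_af=0\}$, which has dimension $n-c$. The same holds for $f_d$.
\end{proof}

For $c=1$, the model has $\sum\mu_it^i=(1+t)/(1-(d-3)t)$. A form $F$ with a nonlinear irreducible multiple factor has $d\ge4$ and reduced degree at most $d-2$. Hence
\begin{equation}\label{eq:nonred}
\mu_i(F)\le(d-3)^i,
\end{equation}
which for $i\ge1$ is less than the model value $(d-2)(d-3)^{i-1}$.

\section{Proof of Theorem \ref{t:main}}

We use Theorem \ref{t:polar}, which is proved independently in \S\ref{s:polar}. Part (c) is proved in \S\ref{s:many}. The upper bounds come from Proposition \ref{p:model}. By Lemma \ref{l:linear},
\begin{equation}\label{eq:AB}
\cA_0=\sum_{j=0}^k\lambda_{c,j}(e-1)^{k-j},\qquad\cB_0\le d\lambda_{c,k}+1,\qquad\lambda_{c,1}=2c(e-1)+e\ge4.
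\end{equation}

\subsection{Proof of part (d)}
Let $Z\subset\Sigma^\infty_f$ be irreducible of dimension $k$. Apply Theorem \ref{t:polar}(a) to general sections of $f_d$ by $\bP^{c+j}$ for $1\le j\le k$, and Lemma \ref{l:linear} for $j=0$. Then \eqref{eq:lead} gives
\begin{equation}\label{eq:unif}
\Delta_{n-1}(f)\ge\sum_{j=0}^k(e-1)^{k-j}\sum_{i=0}^j\binom{c+j}{i}(e-1)^i=\sum_{j=0}^k\binom nj(e-1)^j.
\end{equation}
The middle expression is at least $2^{-\nu}\cA_0$.

Now let $Y\subset\Sing f$ be irreducible of dimension $k+1$. After subtracting a constant we may assume $f|_Y=0$. A general hyperplane section of $\tilde f$ is then singular along an irreducible variety of dimension $k$ and degree $\deg Y$. By Proposition \ref{p:grad},
\[ \Delta_{n-1}(f)\ge e\,\delta_{n-1}(\tilde f)\ge2^{-\nu}e\lambda_{c,k}\ge2^{-\nu-1}\cB_0. \]

\subsection{Proof of part (b)}
Keep $Z$ and $Y$ as above. If $Z$ is linear, then $\delta_{c+j}(f_d)\ge\lambda_{c,j}$ for all $j$, by semi-continuity. If $Z$ is nonlinear, the same inequalities hold and are strict for $j\ge1$. This follows from \eqref{eq:nonred} when $c=1$. Otherwise it follows from Theorem \ref{t:polar}(c), whose hypothesis passes from $(c,k)$ to $(c,j)$. So $\Delta_{n-1}(f)\ge\cA_0$.

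In case of equality, every irreducible $k$-dimensional subvariety of $\Sigma^\infty_f$ is linear, so $\dim\Sigma^\infty_f=k$. Moreover $\delta_c(f_d)=1$. This number is the sum, over the $k$-dimensional components, of the degree times the transversal Milnor number. The description of $\Sigma_f^\infty$ follows.

If $Y$ is an affine subspace, then $f\in I_0$ in suitable affine coordinates, so $\Delta_{n-1}(f)\ge\cB_0$. Suppose that it is not. For $c=1$, formulas \eqref{eq:nonred} and \eqref{eq:B} give
\[ b_{n-1}(f)\le e(d-3)^{n-1}<d(d-3)^{n-1}=e^n-\cB_0. \]
Otherwise Theorem \ref{t:polar}(c) and \eqref{eq:AB} give
\[ \Delta_{n-1}(f)\ge1.7\,e\lambda_{c,k}\ge(d+0.4)\lambda_{c,k}>\cB_0. \]
This also proves the assertion about equality.

\subsection{Proof of part (a)}
Here $\cA_0=\lambda_{c,1}+e-1=2(n-1)(d-2)+1$. If $\dim\Sigma^\infty_f\ge2$, then \eqref{eq:unif} with $k=2$ gives $\Delta_{n-1}(f)>\cA_0$, because $n+\binom n2>2(n-1)$.

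Suppose that $\dim\Sigma_f^\infty=1$, and let $Z$ be a one-dimensional component, of degree $D$. Then $\delta_c(f_d)\ge D$. By \eqref{eq:lead} and Theorem \ref{t:polar}(b),
\[ \Delta_{n-1}(f)\ge\cA_0+(e-1)(\delta_c(f_d)-1)-(D-1)\ge\cA_0. \]
If equality holds and $D=1$, then $\delta_c(f_d)=1$, as required.

If equality holds and $D\ge2$, then $d=3$ and $Z$ lies in a plane $\{x_1=\dots=x_{c-1}=0\}$. The quadrics $\partial_if_d$ do not all contain this plane, so $Z$ is a conic. The cubic $f_d$ then vanishes on the plane, which forces $c\ge2$. The derivatives $\partial_if_d$ restrict on the plane to multiples of the equation of $Z$. After a linear change of $x_1,\dots,x_{c-1}$ we thus have $f_d\in I_1$. But then $\Delta_{n-1}(f)\ge\cA_1=4c>2c+3=\cA_0$, a contradiction. \qed

\section{Polar degree of hypersurfaces singular along a subvariety}\label{s:polar}

We prove Theorem \ref{t:polar}. The idea is to expand the products of $m$ partial derivatives along $Z$. They vanish there to order $m$, and the symmetry of the Hessian restricts their terms of order between $m$ and $2m$.

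\subsection*{Numerical preparations}
Put $\eta:=k/(c(e-1))$. For $0\le j<N$ and $1\le u\le2$, define
\begin{gather*}
\tau_j:=[y^{c-1}](e-1+y)^{N-1-j}(e-2+2y)^j,\\
\Phi(u):=N\binom{N-1}k\int_0^ut^{c-1}(e-t)^kdt,\qquad
p_j(u):=N\binom{N-1}j\int_0^{u-1}t^j(1-t)^{N-1-j}dt.
\end{gather*}
Thus $p_j(u)$ is the probability that a binomial variable with parameters $N$ and $u-1$ exceeds $j$. In particular $p_j(2)=1$. We have
\begin{equation}\label{eq:num}
\begin{gathered}
\Phi(1)=\sum_{j=0}^k\binom Nj(e-1)^j,\qquad \lambda_{c,k}=\Phi(1)+\sum_{j<k}\tau_j,\\
\Phi(u)=\Phi(1)+\sum_{j<N}p_j(u)\tau_j\le u^c\Phi(1).
\end{gathered}
\end{equation}
The first identity is the incomplete beta integral. For the second, replace $k$ of the factors of $(e-1+y)^N$ by $e-2+2y$, one at a time. The successive steps add $\tau_0,\dots,\tau_{k-1}$ to the sum of the coefficients of degree $\ge c$. The third follows by expanding $\big((1-t)(e-1+y)+t(e-2+2y)\big)^{N-1}$, and the inequality follows by rescaling the integral.

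Hence $\lambda_{c,k}\le\Phi(2)\le2^c\Phi(1)$. Comparing $e-2+2y$ with $2(e-1+y)$ gives $\lambda_{c,k}\le2^k\Phi(1)$. Therefore
\begin{equation}\label{eq:2nu}
\lambda_{c,k}\le2^\nu\Phi(1).
\end{equation}

We also need the function
\[ \Phi_D(u):=N!\operatorname{vol}\Big\{a\in\mathbb R_{\ge0}^N\ \Big|\ \sum a_i\le e,\ \ a_1+\dots+a_{c-1}+\frac{a_c}D\le u\Big\}, \]
which is nondecreasing in $D$. Rescaling $a_c$ and integrating out the last $k$ variables,
\[ \Phi_D(u)=\frac{N!\,D}{k!}\int_{a\in\mathbb R^c_{\ge0},\ |a|\le u}\big(e-|a|-(D-1)a_c\big)_+^k\,da, \]
where $|a|=a_1+\dots+a_c$. The mean of $a_c$ on a level set of $|a|$ is $|a|/c$. So for $u<e$, Bernoulli's inequality gives
\begin{equation}\label{eq:PhiD}
\Phi_D(u)\ge D\,\Phi(u)\Big(1-\frac{(D-1)ku}{c(e-u)}\Big).
\end{equation}

\subsection*{The Hessian along $Z$}
Let $\hat Z\subset\bC^{N+1}$ be the cone over $Z$, and let $K\subset\bC^{N+1}$ be a general linear subspace of dimension $c$. The ring $R:=\bC[\hat Z]\otimes\bC[K]$ is bigraded. Define $\iota:S\to R$ by $\iota(P)=P(z+x)$ for $z\in\hat Z$ and $x\in K$. Then
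\[ \iota(\nabla F)=\alpha+\text{terms of degree $\ge2$ in $x$},\qquad\alpha(z,x):=\operatorname{Hess}F(z)\,x. \]
At a smooth point $z$, the Hessian kills $T_z\hat Z$. By symmetry, $\alpha(z,x)$ lies in the conormal space $N^*_z$ of $\hat Z$, which has dimension $c$.

Let $E\subset Z\times\bP(K)\times\check\bP^N$ be the graph of the rational map $[\alpha]$. It has dimension $N-1$. On $E$ put
\[ \sigma_j:=D^{-1}\,h_3^{N-1-j}\big((e-2)h_1+2h_2\big)^j. \]
If $\alpha=0$, put $\sigma_j:=0$.

\begin{lemma}\label{l:sigma}
One has $\sigma_j\le\tau_j$ for all $j$, and $\sigma_j\le((D-1)\eta)^{k-j}\tau_j$ for $j<k$. If $k=1$, then $\sigma_0\le D-1$, with equality only if $Z$ lies in a plane.
\end{lemma}

\begin{proof}
We may assume $\alpha\ne0$. For $a+b+i=N-1$, the number $h_1^ah_2^bh_3^i$ counts the points $(z,x)$ which satisfy $a$ general linear conditions on $z$ and $b$ on $x$, and for which $0\ne\alpha(z,x)\in\Xi$. Here $\Xi$ is a general subspace of codimension $i$ of $(\bC^{N+1})^*$. At these points $z$ is smooth. By (B) on $Z\times\bP(K)$, their number is at most $D[y^{c-1}]y^b(e-1+y)^i$. This gives $\sigma_j\le\tau_j$.

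Now let $i=c-1+l$ with $l=k-j\ge1$. The points $z$ lie on the polar variety $\Pi$, the closure of the set of smooth points with $N_z^*\cap\Xi\ne0$. It is empty or of pure codimension $l$ in $Z$. Its degree $r_l$ is unchanged by a general projection of $Z$ onto a hypersurface in $\bP^{k+1}$ \cite{Pi}. So $r_l\le D(D-1)^l$ by B\'ezout's theorem.

We claim that $N_z^*\cap\Xi$ is a line at each counted point. The pairs formed by a point of $E$, with $z$ smooth and $\alpha\ne0$, and by linear conditions which it satisfies, make up an irreducible variety. Its dimension is that of the space of conditions. Its general member has the stated property, because $i\ge c-1$. This proves the claim.

Choose $\Xi'\supset\Xi$ of codimension $c-1$ such that $N_z^*\cap\Xi'$ is still a line at these finitely many points. At nearby points of $\Pi$ we then have $N_z^*\cap\Xi'=N_z^*\cap\Xi$. So the counted points are isolated solutions, on $\Pi\times\bP(K)$, of the linear conditions on $z$ and $x$ together with the $c-1$ equations $\alpha\in\Xi'$. By (B),
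\[ \sigma_j\le\frac{r_l}D\,[y^{c-1}](e-1+y)^{c-1}(e-2+2y)^j. \]
Compare the coefficient on the right with $\tau_j$, term by term in the monomials $y^b$ of $(e-2+2y)^j$. For $b\le\min\{j,c-1\}$ we have $b+l\le k$, so
\[ \frac{[y^{c-1-b}](e-1+y)^{c-1+l}}{[y^{c-1-b}](e-1+y)^{c-1}}=(e-1)^l\prod_{s=1}^l\frac{c-1+s}{b+s}\ge\eta^{-l}. \]
This gives the second inequality.

For $k=1$ we obtain $\sigma_0\le r_1/D\le D-1$. Equality means that a general plane projection of $Z$ has class $D(D-1)$, hence is smooth. Then $Z$ is isomorphic to it and $h^0(\mathcal O_Z(1))\le3$, so $Z$ lies in a plane.
\end{proof}

\begin{proposition}\label{p:two}
For $1\le u\le2$,
\begin{align}
\delta&\ge\Phi(1)+\sum_{j<N}(\tau_j-\sigma_j),\label{eq:up}\\
\delta&\ge\Phi_D(u)-D\sum_{j<N}p_j(u)\sigma_j.\label{eq:down}
\end{align}
\end{proposition}

\begin{proof}
Let $R_q$ be the part of $R$ of total degree $q$, and let $\langle\alpha\rangle$ be the span of the components of $\alpha$. Consider an element of $R_q\,\iota(J)^m$. Its part of degree $j$ in $x$ vanishes for $j<m$. For $m\le j<2m$, each term of that part contains at least $2m-j$ factors from $\langle\alpha\rangle$. The part therefore lies in
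\[ Q_j:=\langle\alpha\rangle^{2m-j}R_{(e-2)(j-m)+q,\ 2(j-m)}. \]
If $\alpha=0$, then $Q_j=0$. Otherwise $Q_j$ is a graded piece of the coordinate ring of $E$. By (H), as $m\to\infty$,
\begin{equation}\label{eq:Q}
\sum_{m\le j<um}\dim Q_j\le\frac{m^N}{N!}\,D\sum_{i<N}p_i(u)\sigma_i+O(m^{N-1}).
\end{equation}

Since $K\cap\hat Z=0$, the map $\Proj R\to\bP^N$ given by $z+x$ is finite of degree $D$. By (G), $\dim R_q\iota(J)^m\ge D\mu_N(F)\binom{m+N}N$ for some $q$. The part of $R_{em+q}$ of degree $\ge2m$ in $x$ has dimension $D(e^N-\Phi(2))m^N/N!+O(m^{N-1})$. Together with \eqref{eq:Q} for $u=2$, this gives
\[ \mu_N(F)\le e^N-\Phi(2)+\sum_j\sigma_j, \]
which is \eqref{eq:up}.

For \eqref{eq:down}, take $W=S_qJ^m$ with $\dim W\ge\mu_N(F)\binom{m+N}N$. Let $W'$ be the kernel of the map $W\to\bigoplus_{m\le j<um}Q_j$ induced by $\iota$. The map $z+x$ is locally invertible at $(z,0)$ for general $z$. So every $P\in W'$ has multiplicity at least $j_0:=\lceil um\rceil$ along $Z$.

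Choose coordinates $v_1,\dots,v_{c-1},w_0,\dots,w_{k+1}$ such that $Z$ projects onto a reduced hypersurface $g(w)=0$ of degree $D$, with $g$ monic in $w_0$. Let $0\ne P\in W'$ have degree $r$ in $v$, with top part $\sum_{|a|=r}v^aG_a(w)$. This top part is the limit of $\epsilon^rP(v/\epsilon,w)$ as $\epsilon\to0$. It therefore has multiplicity at least $j_0$ along $\{v=g=0\}$, and $g^{j_0-r}$ divides each $G_a$ if $r<j_0$. In all cases $P$ contains a monomial $v^aw^b$ with $|a|+b_0/D\ge um$.

So $W'$ meets the span of the remaining monomials only in $0$. Counting these monomials,
\[ \dim W'\le(e^N-\Phi_D(u)+o(1))\,m^N/N!. \]
Adding \eqref{eq:Q} gives \eqref{eq:down}.
\end{proof}

\subsection*{Proof of Theorem \ref{t:polar}}
Parts (a) and (b) follow from \eqref{eq:up}, Lemma \ref{l:sigma}, \eqref{eq:num} and \eqref{eq:2nu}.

For (c) we have $\eta\le50^{-\nu-1}$. Put $D_0=2^{\nu+1}$, so that $D_0\eta\le1/625$. If $D\ge D_0$, then \eqref{eq:down} and \eqref{eq:PhiD} with $u=1$, followed by \eqref{eq:2nu}, give
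\[ \delta\ge\Phi_{D_0}(1)\ge D_0(1-D_0\eta)\Phi(1)\ge1.99\,\lambda_{c,k}. \]

Let now $2\le D<D_0$ and take $u=1+\min\{1,3k/N\}$. Then
\[ u^c\le\min\{2^c,\exp(3k)\}\le21^\nu,\qquad\frac u{e-u}\le\frac4{e-1}. \]
For the second inequality when $e=2$, note that the hypothesis gives $u\le3/2$.

We also have $p_j(u)\ge0.86$ for $j<k$. This is clear if $u=2$. Otherwise, a binomial variable $X$ with parameters $N$ and $3k/N$ satisfies
\[ \Pr(X<k)\le3^{k-1}\,\mathbb E\,3^{-X}\le3^{k-1}\exp(-2k)\le\exp(-2)<0.14. \]
Combining \eqref{eq:down}, \eqref{eq:PhiD}, \eqref{eq:num} and Lemma \ref{l:sigma}, we obtain
\begin{align*}
\delta/D&\ge\Phi(1)+\sum_{j<N}p_j(u)(\tau_j-\sigma_j)-4D\eta\,\Phi(u)\\
&\ge(1-4D_0\eta\,21^\nu)\,\Phi(1)+0.86\,(1-D_0\eta)\sum_{j<k}\tau_j.
\end{align*}
Since $4D_0\eta\,21^\nu\le8\cdot42/2500<0.15$, the last line is at least $0.85\,\lambda_{c,k}$. As $D\ge2$, the proof is complete. \qed

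\section{Polynomials in many variables}\label{s:many}

Fix $c\ge2$ and $d\ge3$. All constants in this section depend only on $c$ and $d$. We use two results of Ananyan and Hochster \cite[Theorem A(a) and Corollary B]{AH}, with bounds independent of the number of variables.

The first says that a form of degree $d$ whose critical locus has codimension $\le c$ is a sum of boundedly many products of two forms of positive degree. The second says that boundedly many forms of degree $\le e$ lie in an algebra $\bC[g_1,\dots,g_r]$ with $r$ bounded. Here $g$ is a regular sequence of forms of degree $\le e$, and $S/(g)$ is regular in codimension $c$.

\begin{lemma}\label{l:structure}
Let $F\ne0$ be a form of degree $d$ on $\bC^{N+1}$, and let $Y$ be a component of its critical locus of codimension $\le c$. There are independent linear forms $l_1,\dots,l_a$ vanishing on $Y$, with $0\le a\le c/2$, such that:
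\begin{enumerate}
\item $\mu_i(F)\le C\,i^{a-1}(e-1)^i$ for $1\le i\le N$, where $C$ is a constant;
\item if $a=\lfloor c/2\rfloor$, then either $F':=F|_{l=0}$ is zero, or $c$ is odd and $Y$ lies in a multiple component of $\{F'=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the results just quoted, $F=\Psi(g)$ with $g$ as above and $\Psi$ weighted homogeneous of degree $d$. The locus where $dg$ has rank less than $r$ is a cone. It meets $\{g=0\}$ in codimension greater than $r+c$, so it has codimension greater than $c$. Hence $g$ is a submersion at a general point of $Y$.

The variables of weight $e$ occur in $\Psi$ only multiplied by variables of weight $1$. After linear changes, and after dropping unused members of $g$, we can write
\[ \Psi=l_1v_1+\dots+l_av_a+\Psi'. \]
Here the $v_i$ are all the variables of weight $e$, the $l_i$ are distinct variables of weight $1$, and $\Psi'$ does not involve $v$. Put $\Psi''=\Psi'|_{l=0}$. The critical locus of $\Psi$ is given by
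\[ l=0,\qquad v_i=-\partial\Psi'/\partial l_i,\qquad d\Psi''=0. \]
It has a component of codimension $\le c$ which contains $g(Y)$. So $2a\le c$, and the corresponding component of $\{d\Psi''=0\}$ has codimension at most $c-2a$. If this codimension is $0$, then $\Psi''=0$. If it is $1$, the component is a multiple component of $\{\Psi''=0\}$. This proves (b).

For $i\ge r$, the sequence $g$ stays regular on a general $\bP^i$. It therefore suffices to prove (a) for $i=N\ge r$, using only the regularity of $g$. The ring $S$ is free over $\bC[g]$, with a homogeneous basis having at most $e^r\binom{j+N-r}{N-r}$ elements of degree $j$.

Each derivative of $F$ is a sum of terms $(\partial_i\Psi)(g)\,\partial g_i$. For the $a$ members of $g$ of degree $e$, the first factor is one of the $l$'s and the second has degree $e-1$. For the other members, the factors have degrees at most $e$ and $e-2$. Put $M=(e-1)m+q$, with $m\ge q$. Then $S_qJ^m$ lies in the span of the products of the following: $m-s$ of the $l$'s, $s$ forms in $g$ of degree $\le e$, and one form of degree $\le M-s$.

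Expand such a product in the basis. The coefficient of a basis element of degree $M-y$ vanishes unless $y\ge s$. It is a form in $g$ of degree $m+y$, in which the variables other than the $l$'s contribute degree at most $es+y\le dy$.

If $a\ge1$, there are at most $(m+y+1)^{a-1}(dy+1)^{r-a}$ such monomials. If $a=0$, there are none unless $m\le dy$, and then there are at most $(dy+1)^{r-1}\le(dy+1)^r/m$. As $y\le em$, both numbers are at most $C_1m^{a-1}\binom{y+r-a}{r-a}$. Summing over $y$,
\[ \dim S_qJ^m\le C_1e^rm^{a-1}\binom{M+N+1-a}{N+1-a}. \]
By (G), $\mu_N(F)\le C_1e^r(e-1)^{N+1-a}N!/(N+1-a)!$, which proves (a).
\end{proof}

\subsection*{End of the proof of Theorem \ref{t:main}}
It remains to prove (c). Let $a=\lfloor c/2\rfloor\ge1$, $b=c-2a$ and $\theta=1/(e-1)$. The polar degrees $\mu_i^*$ of the model $I_a$ have generating function $(1-\psi^a\phi^b)/(1-et)$. Its numerator vanishes at $t=1/e$ and at $t=-1$. Its dominant pole is $\theta$, of order $a$, and $\phi(\theta)=(2e-1)/(e-1)$. So there is $\kappa>0$, determined by $a$ and $e$, such that
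\[ \mu_i^*\sim\kappa\,\phi(\theta)^b\,i^{a-1}(e-1)^i. \]
By Proposition \ref{p:lead} and \eqref{eq:B}, as $n\to\infty$,
\begin{equation}\label{eq:asym}
e^n-\cA_a\asymp n^a(e-1)^n,\qquad e^n-\cB_a\sim\frac d{1+\theta}\,\mu^*_{n-1}=\frac{e^2-1}e\,\mu_{n-1}^*.
\end{equation}
For the model $I_0$, the only possible pole of the generating function is $1/(e-2)$. Hence $e^n-\cA_0=O((e-1)^n)$ and $e^n-\cB_0=o((e-1)^n)$. This gives $\cA_a<\cA_0$ and $\cB_a<\cB_0$ for large $n$.

Suppose that $\dim\Sigma_f^\infty\ge k$, and apply Lemma \ref{l:structure} to $F=f_d$. If it yields fewer than $a$ linear forms, then $\beta(F)=o(n^a(e-1)^n)$ uniformly in $F$. So $\Delta_{n-1}(f)>\cA_a$ for large $n$.

If it yields $a$ linear forms, then $F'$ is zero, or $b=1$ and $F'$ is nonreduced. By Lemma \ref{l:linear} and \eqref{eq:nonred}, in either case $\delta_i(F')\ge[t^i]\,\phi^b/(1-et)$. Lemma \ref{l:product} and semi-continuity give $\delta_i(F)\ge[t^i]P_a$. Thus $\Delta_{n-1}(f)\ge\cA_a$ by \eqref{eq:lead}.

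Suppose finally that $\dim\Sing f\ge k+1$. After subtracting a constant, the critical locus of $F=\tilde f$ has a component $Y\not\subset\{x_0=0\}$ of codimension $\le c$. If Lemma \ref{l:structure} yields fewer than $a$ linear forms, then $b_{n-1}(f)\le e\mu_{n-1}(F)=o(\mu^*_{n-1})$, and \eqref{eq:asym} concludes.

Assume that it yields $a$ linear forms. No nonzero multiple of $x_0$ vanishes on $Y$. So if $F'=0$, or if the multiple component containing $Y$ is linear, then $f\in I_a$ in suitable affine coordinates. In that case $\Delta_{n-1}(f)\ge\cB_a$.

In the remaining case $b=1$ and $F'$ satisfies \eqref{eq:nonred}. That is, $\delta_i(F')\ge[t^i]\,\phi_2/(1-et)$ with $\phi_2=2t/(1-(e-2)t)$. Since $\phi_2(1/e)=1$ and $\phi_2(\theta)=2$, Lemma \ref{l:product} gives
\[ \mu_{n-1}(F)\le[t^{n-1}]\frac{1-\psi^a\phi_2}{1-et}\sim\frac{2(e-1)}{2e-1}\,\mu^*_{n-1}. \]
Now $2e(e-1)/(2e-1)<(e^2-1)/e$. By Proposition \ref{p:grad} and \eqref{eq:asym}, we get $b_{n-1}(f)<e^n-\cB_a$ for large $n$. \qed

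\end{document}
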